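\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\FT}{\mathbf T}
\newcommand{\FX}{\mathfrak X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bG}{\mathbf G}
\newcommand{\be}{\mathbf e}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Heeg}{\mathrm{Heeg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Ta}{\mathrm{Ta}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
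\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Hyp}[Thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\theBigTheorem}{\Alph{BigTheorem}}

\begin{document}

\title[Big Heegner points in ring class towers]{Nonvanishing of big Heegner points in ring class towers of several primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard proved that the big Heegner points of a Hida family, reduced modulo the maximal ideal, span spaces of unbounded dimension along the anticyclotomic $\Z_p$-tower. We twist them by the ring class characters unramified outside an arbitrary finite set of primes. For all but finitely many twists we determine the dimension exactly at every layer: it is as large as possible, apart from an explicit exceptional zero. For each member of the family we also prove an analogue of Rohrlich's nonvanishing theorem. As applications we obtain the growth formula for Selmer ranks in these towers and, when the residual representation stays absolutely irreducible over the quadratic field, Howard's two-variable main conjecture for all but finitely many nonexceptional twists. The prime $p$ may be split, inert, or ramified.
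\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, an integer $N\ge1$, and a finite extension $F/\Q_p$. Let $f$ be an ordinary $p$-stabilized newform of level $Np$ and weight at least two, with coefficients in $F$, whose character is a power of the Teichm\"uller character. Let $R$ be the branch of the Hida family through $f$, let $\fm$ be its maximal ideal, and let $\FT^\dagger$ be the self-dual twist of Hida's Galois representation, all as in \cite[\S2.1]{How}. At $p$ there is an exact sequence
$$
0\to F^+\FT^\dagger\to\FT^\dagger\to F^-\FT^\dagger\to0
$$
whose outer terms are free of rank one. Let $K$ be an imaginary quadratic field with maximal order $\co$. We write $H_c$ for its ring class field of conductor $c$, $D_\infty=\bigcup D_n$ for its anticyclotomic $\Z_p$-extension, and $\Gamma=\Gal(D_\infty/K)$.

\begin{Hyp}
The following conditions are in force in the whole paper:
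\begin{enumerate}
\item $p\nmid 6N$;
\item every prime divisor of $N$ splits in $K$;
\item the $G_\Q$-module $\FT^\dagger/\fm\FT^\dagger$ is absolutely irreducible.
\end{enumerate}
\end{Hyp}

These are the hypotheses of \cite[\S3]{How}, without the condition $p\nmid\phi(N)$. Howard constructs big Heegner points $\FX_c\in H^1(H_c,\FT^\dagger)$ for $c$ prime to $N$. In \S\ref{ss:classes} we recall the construction in a form which applies to every $c$.

Fix any finite set $S$ of primes containing $p$. Let $H_S$ be the union of the fields $H_c$ with $c$ supported on $S$, and put $\cG_S=\Gal(H_S/K)$. For an $R$-algebra $A$ write $\FT_A=\FT^\dagger\otimes_RA$, and abbreviate $\overline\FT=\FT_{\overline\F_p}$. Given a character $\chi:\cG_S\to A^\times$ with open kernel, let $c$ be the conductor of $\chi$ multiplied by a power of $p$, with $p\mid c$, and set
\begin{equation}\label{zchi}
z(\chi)=U_p^{-\ord_p(c)}\,\Cor_{H_c/K}(\FX_c)\in H^1(K,\FT_A(\chi)).
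\end{equation}
This does not depend on the power of $p$. We call $\chi$ \emph{exceptional} if $p$ does not split in $K$ and $G_{K_p}$ acts trivially on $F^-\FT_A(\chi)$.

When $A=\overline\F_p$ we may also corestrict to $D_n$ in place of $K$. Let
$$
\Heeg_n(\chi)\subset H^1(D_n,\overline\FT(\chi))
$$
be the span of the $\Gal(D_n/K)$-conjugates of the resulting class. Its dimension is at most $p^n$. The vertical nonvanishing theorem \cite[Theorem 3.1.1]{How} says that, if $S=\{p\}$ and $p\nmid\phi(N)$, this dimension tends to infinity for each of the finitely many $\chi$. For every larger $S$ there are infinitely many $\chi$, and our main result is the following.

\begin{BigTheorem}\label{A}
For each $\chi:\cG_S\to\overline\F_p^\times$ there is an integer $\lambda(\chi)\ge0$ such that
$$
\dim\Heeg_n(\chi)=\max\{0,\,p^n-\lambda(\chi)\}\qquad\text{for all }n\ge0.
$$
For all but finitely many $\chi$,
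$$
\lambda(\chi)=\begin{cases}
0&\text{if $\chi$ is not exceptional,}\\
\#\{\text{primes of $D_\infty$ above $p$}\}&\text{if $\chi$ is exceptional.}
\end{cases}
$$
\end{BigTheorem}

Thus, for almost all nonexceptional $\chi$, the twisted big Heegner point is nonzero modulo $\fm$ already over $K$. In characteristic zero we can allow characters of order divisible by $p$, and the result is uniform over the points of $R$ with values in a given field.

\begin{BigTheorem}\label{B}
Let $k/F$ be a finite extension and let $\Omega$ be a closed subset of the compact space of continuous $\co_F$-algebra maps $R\to\co_k$. Consider the finite order characters $\chi:\cG_S\to\overline k^\times$ which are not exceptional at any point of $\Omega$. For all but finitely many of them, $z(\chi)$ is nonzero at every point of $\Omega$.
\end{BigTheorem}

Kolyvagin's method then controls Nekov\'a\v r's extended Selmer groups. For an arithmetic prime $\fp\subset R$ with residue field $F_\fp$ put $V_\fp^\dagger=\FT_{F_\fp}$.

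\begin{BigTheorem}\label{C}\
\begin{enumerate}
\item Let $\fp$ be an arithmetic prime. Then $\tilde H^1_f(K,V_\fp^\dagger(\chi))$ is one-dimensional for all but finitely many nonexceptional finite order characters $\chi$ of $\cG_S$. If $p$ splits in $K$, or if $\fp$ is not exceptional in the sense of \cite[Definition 2.4.3]{How}, then
$$
\dim_{F_\fp}\tilde H^1_f(L,V_\fp^\dagger)=[L:K]+O(1)
$$
as $L$ runs over all finite extensions of $K$ in $H_S$.
\item Suppose that $\overline\FT$ is irreducible as a $G_K$-module, which is automatic unless $K=\Q(\sqrt{-p})$. Identify characters $\cG_S\to\overline\F_p^\times$ with their Teichm\"uller lifts, and put $R_\chi=R\otimes_{\co_F}\co_F[\chi]$. For all but finitely many nonexceptional $\chi:\cG_S\to\overline\F_p^\times$, the modules
$$
\tilde H^1_{f,\Iw}(D_\infty,\FT^\dagger(\chi)),\qquad \tilde H^2_{f,\Iw}(D_\infty,\FT^\dagger(\chi))
$$
are free of rank one over $R_\chi[[\Gamma]]$, and the first is generated by the big Heegner class. Moreover $\tilde H^1_f(K,\FT^\dagger(\chi))$ is free over $R_\chi$ with basis $z(\chi)$.
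\end{enumerate}
\end{BigTheorem}

Part (b) proves the $\chi$-twists of both the two-variable main conjecture and the horizontal nonvanishing conjecture \cite[Conjectures 3.3.1 and 3.4.1]{How} for these $\chi$, with no regularity assumption on $R$. The finite sets of excluded characters are not effective. They may contain the trivial character, so we do not settle the untwisted conjectures. The finiteness of $S$ cannot be dropped; see Remark \ref{infinite}.

Our starting point is the method of Cornut and Vatsal \cite{Cor,Vat02,CV}, which combines supersingular reduction with the theorems of Ratner and Ihara. In weight two and characteristic zero, more general conductors have been studied by Aflalo--Nekov\'a\v r \cite{AN} and X.~Zhang \cite{Zha}. Nonvanishing modulo $p$ along the tower of a single prime $\ell\ne p$ goes back to Vatsal \cite{Vat03}. Burungale \cite{Bur} proved it for generalized Heegner cycles when $p$ splits in $K$ and $\ell\nmid 2N\,\mathrm{disc}(K)$. Statements in which the conductor may grow at several primes at once are modelled on Rohrlich's theorem for CM elliptic curves \cite{Roh} and on Friedman's extension \cite{Fri} of Washington's theorem \cite{Was}. For the untwisted main conjecture, under further hypotheses, see Fouquet \cite{Fou} for one divisibility and Castella--Wan \cite{CW} for equality when $p$ splits.

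The difficulty with several primes is that a torsion element of $\cG_S$ may be trivial at one prime of $S$ and not at another. It then acts on CM points through Hecke correspondences of unbounded degree, and the equidistribution theorem of \cite{CV} does not apply. In \S\ref{S:density} we prove a substitute, using the linearization technique of Dani and Margulis \cite{DM}. The local calculations of \S\ref{S:points} replace the lemma of Ribet used in \cite{How}, and they detect the exceptional zero. The theorems are proved in \S\ref{S:Iwasawa}.

All Galois cohomology is continuous. Frobenius elements and Artin symbols are arithmetic.

\section{Big Heegner points}\label{S:points}

\subsection{Adelic description of the classes}\label{ss:classes}

Let $X_s$ be the modular curve of level $\Gamma_0(N)\cap\Gamma_1(p^s)$ and let $J_s$ be its Jacobian. Recall from \cite[\S2.1]{How} that $\FT^\dagger=\FT\otimes\Theta^{-1}$, where $\FT$ is a quotient of $\varprojlim e^{\ord}(\Ta_p(J_s)\otimes\co_F)$. We view $\Theta$ as a character of $\Z_p^\times$ through the cyclotomic character. The diamond operator $\langle y\rangle$ acts on $\FT$ by $\Theta(y)^2$. The module $\FT^\dagger$ is free of rank two with cyclotomic determinant. It is unramified at $\ell\nmid Np$, with Frobenius trace $a_\ell=\Theta(\ell)^{-1}T_\ell$.

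By \cite[Proposition 2.4.1]{How}, the character $\eta$ of $\Q_p^\times$ which corresponds to $F^-\FT^\dagger$ is given by
$$
\eta(p)=U_p,\qquad \eta(y)=\Theta(y)\quad(y\in\Z_p^\times).
$$
Let $\theta$ be the character of $\widehat\Q^\times/\Q_{>0}$ which corresponds to $\Theta$. For $\ell\ne p$ it is unramified with $\theta_\ell(\ell)=\Theta(\ell)$, while $\theta_p(p)=1$ and $\theta_p=\Theta^{-1}$ on $\Z_p^\times$.

\begin{Lem}\label{H0}
For every $c$ we have $H^0(H_c,\overline\FT)=0$.
\end{Lem}

\begin{proof}
Otherwise $G_{H_c}$ acts trivially, by irreducibility, and taking determinants gives $\mu_p\subset H_c$. This is impossible, since $p\ge5$ and the abelianization of $\Gal(H_c/\Q)$ has exponent two.
\end{proof}

Put $\cT=\widehat K^\times/\widehat\Q^\times$ and $\cT_\Q=K^\times/\Q^\times$. Let $\cT_\ell^0$ be the maximal compact subgroup of $\cT_\ell=K_\ell^\times/\Q_\ell^\times$, and let $\cT_{\ell,n}$ be the image of $(\Z_\ell+\ell^n\co_\ell)^\times$. For $t\in\cT$ let $\sigma_t$ be the \emph{inverse} of the Artin symbol of $t$, acting on ring class fields. Then $t\mapsto\sigma_t$ identifies $\Gal(H_c/K)$ with $\cT/\cT_\Q\prod_\ell\cT_{\ell,\ord_\ell(c)}$.

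Howard fixes a generator of $\co/\Z$. Adding to it an element of $\widehat\Z$, we obtain a generator $\varpi$ of $\widehat\co/\widehat\Z$ such that $\Nm(\varpi_\ell)=0$ at every split prime $\ell$ and $\varpi/N$ generates $\mathfrak N^{-1}/\co$. Here $\mathfrak N$ is the ideal with $\co/\mathfrak N\cong\Z/N\Z$ fixed in \cite{How}. The basis $(\varpi,1)$ of $\widehat K$ gives an embedding $\widehat K\subset M_2(\widehat\Q)$. At any prime put
$$
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\bar u(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
d(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad h(x)=1+x\varpi .
$$
A subscript will indicate the prime when necessary. We have $\cT_{\ell,n}=h(\ell^n\Z_\ell)$ for $n\ge1$. When $h(x)$ is invertible, multiplication of matrices gives
\begin{equation}\label{matrix}
h(x)\,d(y)=u(x)\,d\big(y\,\Nm h(x)\big)\,\bar u\big(-xy\,\Nm\varpi\big).
\end{equation}
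In particular, for fixed $x\in\Q_\ell$,
\begin{equation}\label{limit}
d(\ell^n)^{-1}h(\ell^nx)\,d(\ell^n)\longrightarrow u(x)\qquad(n\to\infty).
\end{equation}

For $g\in\GL_2(\widehat\Q)$ the elliptic curve $\C/(K\cap g\widehat\co)$ has torsion subgroup $\widehat K/g\widehat\co$. The subgroup generated by $g\varpi/N$ and the point $g\varpi/p^s$ define a point $[g]_s\in X_s$. By the main theorem of complex multiplication, the Artin symbol of $t\in\widehat K^\times$ takes $[g]_s$ to $[t^{-1}g]_s$. Apply to $[g]_s$ the ordinary projector and the tame idempotent of \cite[\S2.2]{How}, multiply by $\theta(\det g)$, and twist the Galois action by $\Theta^{-1}$. The result $y_s(g)$ satisfies $\sigma_ty_s(g)=y_s(tg)$.

When $c$ is prime to $N$, the point $[d(cp^s)]_s$ is the point $h_{c,s}$ of \cite{How}. Hence $\FX_c$ is the image of
\begin{equation}\label{def}
\varprojlim_s\ U_p^{-s}\,\mathrm{Kum}_s\big(\Cor_{H_{cp^s}/H_c}\,y_s(d(cp^s))\big),
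\end{equation}
where $\mathrm{Kum}_s$ is the twisted Kummer map. We take (\ref{def}) as the definition for all $c$.

In the construction, and in the proofs of the facts quoted below, the condition $(c,N)=1$ serves only to provide subgroups of order $N$ which are stable under the endomorphism rings and are respected by the isogenies $z\mapsto\ell z$ for $\ell\nmid N$. The subgroups generated by $cp^s\varpi/N$ have both properties for every $c$, the first because $\Nm\varpi$ vanishes at the primes dividing $N$.

\begin{Prop}[Howard]\label{ES}
Suppose that $p\mid c$.
\begin{enumerate}
\item $\Cor_{H_{cp}/H_c}\FX_{cp}=U_p\FX_c$.
\item The class $\FX_c$ is unramified outside $Np$, and it has trivial image in $H^1(H_{c,v},F^-\FT^\dagger)$ for $v\mid p$.
\item Let $q\nmid Nc$ be inert in $K$ and put $\FX'=\Theta(q)^{-1}\FX_{cq}$. Then $\Cor_{H_{cq}/H_c}\FX'=a_q\FX_c$. At each place above $q$, with Frobenius $\Fr\in G_\Q$, the classes $\FX'$ and $\Fr(\FX_c)$ have the same localization over $H_{cq}$.
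\end{enumerate}
\end{Prop}

These are \cite[Propositions 2.3.1, 2.3.2 and 2.4.5]{How}. The congruence is proved there for points of $J_s$, and the factor $\Theta(q)$ appears because we let $\Fr$ act on the twist as well.

\subsection{Supersingular reduction}\label{ss:reduction}

Let $A$ be a local $R$-algebra of finite cardinality. Fix $s\ge1$ so large that $\FT\otimes_RA$ receives its map from the Tate modules through level $s$, and that $\Theta(1+p^s\Z_p)$ is trivial in $A$. Call a prime $q\nmid Np\,\mathrm{disc}(K)$ \emph{auxiliary} if its Frobenius is conjugate to complex conjugation on $K(\FT_A,\mu_{Np^s})$. Fix such a $q$ and a place of $\overline\Q$ above it, with Frobenius $\Fr$. Then $q$ is inert in $K$ and $G_{K_q}$ acts trivially on $\FT_A$. Since $q\equiv-1\pmod{Np^s}$, the supersingular points of $X_1(Np^s)$ and of $X_s$ are rational over $\F_{q^2}$.

Let $B\supset K$ be the endomorphism algebra of the reduction of $\C/\co$. It is the quaternion algebra ramified at $q$ and $\infty$, and the Tate module identifies $B_\ell$ with $M_2(\Q_\ell)$ for $\ell\ne q$. Put
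$$
\bG=\widehat B^\times/\widehat\Q^\times,\qquad \bG(\Q)=B^\times/\Q^\times,\qquad \cY=\bG(\Q)\backslash\bG.
$$
We write $\bG_\ell$ and $\bG^\ell$ for the components at and away from $\ell$, and similarly for sets of primes.

Deuring's parametrization attaches to $g\in\widehat B^\times$ a supersingular point $[g]^{\rm ss}$ of $X_s$, and every supersingular point occurs. If $t\in\widehat K^\times$ and $g_q=1$, then $[tg]^{\rm ss}$ is the reduction of $[tg]_s$. Right multiplication by a uniformizer $\Pi$ of $B_q$ acts as Frobenius. Using the Kummer map and evaluation at $\Fr^2$, define
$$
\Phi(g)=\theta(\Nrd\,g)\cdot\mathrm{Kum}\big(e^{\ord}[g]^{\rm ss}\big)\in H^1(\F_{q^2},\FT_A)=\FT_A .
$$
This is a locally constant function on $\cY$. Indeed, a scalar $y\in\Z_p^\times$ multiplies the two factors by $\Theta(y)^{-2}$ and $\Theta(y)^2$. Let $\bG$ act by right translation and set $\cV=A[\bG]\Phi$. The modular description of the Hecke operators gives the following properties.
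\begin{itemize}
\item If $\ell\nmid Npq$, then $\Phi$ is fixed by $\GL_2(\Z_\ell)$ and has Hecke eigenvalue $a_\ell$.
\item If $\ell\mid N$, then $\Phi$ is fixed by $u(\Z_\ell)$ and $d(\Z_\ell^\times)$, and it is an eigenvector of $\sum_{j\bmod\ell}u(j)d(\ell)$.
\item The translate $\Pi\Phi$ is the composition of $\Phi$ with an $A$-linear automorphism of $\FT_A$.
\item At $p$, the vector $\Phi$ is fixed by $u(\Z_p)$ and $\bar u(p^s\Z_p)$, and
\begin{equation}\label{atp}
d(y)\Phi=\eta(y)\Phi\quad(y\in\Z_p^\times),\qquad \sum_{j\bmod p}u(j)d(p)\Phi=\eta(p)\Phi .
\end{equation}
\end{itemize}
Let $c=\prod\ell^{n_\ell}$ be divisible by $p$ and prime to $q$. Then $q$ splits completely in $H_c/K$, so classes in $H^1(H_c,\FT_A)$ may be evaluated at $\Fr^2$. By (\ref{def}), up to a unit which does not depend on $t\in\cT$,
\begin{equation}\label{loc}
(\sigma_t\FX_c)(\Fr^2)=\sum_{h\in\cT_{p,n_p}/\cT_{p,n_p+s}}\Phi\Big(t\,h\,d_p(p^s)\prod_\ell d_\ell(\ell^{n_\ell})\Big).
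\end{equation}

The reduced norm maps $\cY$ to the compact group $\mathcal C=\widehat\Q^\times/\Q_{>0}(\widehat\Q^\times)^2$. By strong approximation, every orbit of $\SL_2(\Q_\ell)$ with $\ell\ne q$ is dense in its fibre. The image $\mathcal C_K$ of $\cT$ has index two in $\mathcal C$ and does not contain $\Nrd(\Pi)$.

\begin{Lem}\label{Ihara}\
\begin{enumerate}
\item The annihilator of $\Phi$ in $A$ is zero.
\item If $v\in\cV$ is constant on each fibre above some coset of $\mathcal C_K$, then $v=0$.
\item If $v\in\cV$ is fixed by $u(\Q_\ell)$ for some $\ell\ne q$, then $v=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Put $M=Np^s$ and let $J'$ be the Jacobian of $X_1(M)$. Ihara's theorem \cite{Iha} states that a component of $X(M)$ over $\F_{q^2}$ has no nontrivial connected unramified cover in which all supersingular points split completely. Such a component is totally ramified over a cusp of $X_1(M)$, so the same statement holds for $X_1(M)$. By class field theory, the supersingular divisors of degree zero generate $J'(\F_{q^2})$; compare \cite[Theorem 3.2.4]{How}.

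The cokernel of $\Ta_p(J')\to\Ta_p(J_s)$ is a quotient of the group of the covering $X_1(M)\to X_s$, so $G_\Q$ acts trivially on it. By irreducibility, $\Ta_p(J')\otimes\co_F$ maps onto $\FT/\fm\FT$. By Lang's theorem, and because $\F_{q^2}$ has cohomological dimension one, $J'(\F_{q^2})\otimes\co_F$ maps onto $H^1(\F_{q^2},\FT/\fm\FT)\ne0$. Hence $\Phi$ is nonzero modulo the maximal ideal of $A$, which proves (a).

(b) The translate $\Pi v$ is the composition of $v$ with an automorphism of $\FT_A$. So $v$ is constant on every fibre, and it factors through $(\Z/M'\Z)^\times$ for some multiple $M'$ of $p$. For almost all primes $\ell\equiv1\pmod{M'}$ the Hecke operator at $\ell$ acts on $v$ both by $a_\ell$ and by $\ell+1$. If $v\ne0$, then $a_\ell\equiv2\pmod\fm$ for these $\ell$. By the theorems of Chebotarev, Brauer--Nesbitt and Clifford, $G_{\Q(\mu_{M'})}$ acts trivially on $\overline\FT$. This contradicts irreducibility.

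(c) The stabilizer of $v$ is open, and $u(\Q_\ell)$ together with any open subgroup of $\SL_2(\Q_\ell)$ generates $\SL_2(\Q_\ell)$. Now apply (b).
\end{proof}

\subsection{Local vectors away from $p$}\label{ss:away}

Let $k$ be a finite extension of $\F_p$ or of $\Q_p$. In the first case we put $\co_k=k$. For $\ell\ne p,q$ we consider two kinds of elements of $\co_k[\bG_\ell]$:
\begin{align}
\be_\ell&=\sum_{x\in\ell^{-m}\Z_\ell/\Z_\ell}\psi(x)\,u(x),\label{typeI}\\
\be_\ell&=\sum_{h\in\cT_\ell^0/\cT_{\ell,n}}\xi(h)\,h\,d(\ell^n).\label{typeII}
\end{align}
In (\ref{typeI}), $m\ge0$ and $\psi$ is a faithful character. In (\ref{typeII}), $\xi$ is a character of $\cT_\ell^0$ and $n\ge0$ is the least integer for which $\xi$ is trivial on $\cT_{\ell,n}$.

\begin{Lem}\label{away}
There is a nonzero $b_\ell\in\co_k$, depending only on $\be_\ell$, with the following property. If $A$ is an $\co_k$-algebra and $v\in A[\bG^\ell]\Phi$, then $\be_\ell v=0$ implies $b_\ell v=0$.
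\end{Lem}

\begin{proof}
We first show that a vector $v\in A[\bG^\ell]\Phi$ fixed by $u(\ell^{-1}\Z_\ell)$ is zero. If $\ell\nmid N$, this follows from Lemma \ref{Ihara}(c), since $\SL_2(\Z_\ell)$ and $u(\ell^{-1})$ generate $\SL_2(\Q_\ell)$. If $\ell\mid N$, then $d(\ell)v$ is fixed by $u(\Z_\ell)$, so $\ell\,d(\ell)v=\sum_ju(j)d(\ell)v$ is a multiple of $v$. Hence $v$ is a multiple of $d(\ell^{-j})v$ for every $j\ge0$. It is therefore fixed by $u(\Q_\ell)$, and so is zero.

Next we claim that there is a $g\in\bG_\ell$ such that $g\be_\ell$ acts on all these $v$ as
\begin{equation}\label{shape}
\sum_{x\in\Q_\ell/\Z_\ell}\beta(x)u(x)+\big(\text{a combination of elements }u(x)d(\ell^{-j})\text{ with }j\ge1\big),
\end{equation}
where $\beta$ has finite support and is not invariant under translation by $\ell^{-1}$. This is clear for (\ref{typeI}), and for (\ref{typeII}) when $n=0$ and $\ell$ is unramified in $K$.

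Suppose that $\ell$ splits and $n\ge1$. By (\ref{matrix}) we have $h(x)d(\ell^n)v=d(\ell^n)u(\ell^{-n}x)v$ for $h(x)\in\cT_\ell^0$. The function $x\mapsto\xi(h(x))$, extended by zero to $\Z_\ell$, is a primitive Dirichlet character modulo $\ell^n$ evaluated at $1+x\,\mathrm{Tr}(\varpi)$. As $\mathrm{Tr}(\varpi)$ is a unit, this function is not periodic modulo $\ell^{n-1}$, and the claim follows.

Suppose that $\ell$ does not split, so that $\ell\nmid N$. View $\be_\ell$ as a function on the Bruhat--Tits tree, with base vertex $o=[\co_\ell]$. Relative to the end fixed by $u(\Q_\ell)$, give the vertex $u(x)d(\ell^j)o$ depth $j$, and call $u(x)d(\ell^{j-1})o$ its parent. The group $\bG_\ell$ is transitive on ends, and $d(\ell)$ shifts depth. So it suffices to find an end and two vertices $o_1,o_2$ which have the same parent, carry different coefficients, and are at least as deep as every vertex of the support.

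The vertices $h\,d(\ell^n)o$ in (\ref{typeII}) are distinct. They lie at distance $n$ from $o$ if $\ell$ is inert, and at distance $n$ from the edge $\{o,o'\}$ stabilized by $\cT_\ell$ if $\ell$ is ramified. If $n\ge1$, choose $h\in\cT_{\ell,n-1}$ with $\xi(h)\ne1$, and put $o_1=d(\ell^n)o$ and $o_2=ho_1$. Both are adjacent to $d(\ell^{n-1})o$. In the inert case let $o'$ be a neighbour of $o$ which lies on neither of the paths from $o$ to $o_1$ and $o_2$. In both cases the support lies within distance $n+1$ of $o'$, with equality at $o_1$ and $o_2$. Any end whose ray from $o$ passes through $o'$ will do. If $n=0$ and $\ell$ is ramified, take such an end, $o_1=o$, and for $o_2$ another vertex with parent $o'$. This proves the claim.

Choose $m\ge1$ such that $\beta$ is supported on $C=\ell^{-m}\Z_\ell/\Z_\ell$, and extend scalars to $\co_k[\mu_{\ell^m}]$. Since $\beta$ is not invariant under the subgroup of order $\ell$, there is a faithful character $\omega$ of $C$ with $b=\sum\beta(x)\omega(x)\ne0$. The extension of scalars is unramified, so $b$ is a unit multiple of some $b_\ell\in\co_k$.

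Let $P_\omega$ be the projector onto the $\omega$-eigenspace of $u(C)$ in the $u(\Z_\ell)$-invariants. It kills the contribution of the second term of (\ref{shape}). Thus $\be_\ell v=0$ gives $P_\omega(b_\ell v)=0$. Conjugating by $d(\Z_\ell^\times)$, we get the same for every faithful $\omega$. So $b_\ell v$ is fixed by $u(\ell^{-1}\Z_\ell)$, and it vanishes by the first paragraph.
\end{proof}

\subsection{Local vectors at $p$}\label{ss:atp}

By (\ref{atp}) there is a well defined $A$-linear map on locally constant functions of compact support,
$$
\iota:C_c^\infty(\Q_p,A)\to\cV,\qquad \mathbf 1_{x+y\Z_p}\mapsto\eta(y)^{-1}u(x)d(y)\Phi ,
$$
which takes translation by $x$ to $u(x)$.

\begin{Lem}\label{inj}
The map $\iota$ is injective.
\end{Lem}

\begin{proof}
Otherwise, for some $j$, the functions on $p^{-j}\Z_p/p^j\Z_p$ in the kernel form a nonzero finite $p$-group. This group has a nonzero element fixed by translations. So $a\mathbf 1_{p^{-j}\Z_p}$ lies in the kernel for some $a\ne0$, which contradicts Lemma \ref{Ihara}(a).
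\end{proof}

If $j\ge s$ and $p^jx\Nm\varpi\in p^s\Z_p$, then (\ref{matrix}) gives
\begin{equation}\label{ball}
\eta(p)^{-j}h(x)d(p^j)\Phi=\eta(\Nm h(x))\cdot\iota\big(\mathbf 1_{x+p^j\Nm h(x)\Z_p}\big).
\end{equation}
Applying this with $x\in p^j\Z_p$, at the levels $j$ and $j+1$, shows that
$$
\mu(h\cT_{p,j})=\eta(p)^{-j}\,h\,d(p^j)\Phi\qquad(j\ge s)
$$
is a well defined, finitely additive $\cV$-valued measure on $\cT_p$. For a continuous character $\xi:\cT_p^0\to A^\times$ put
$$
v_\xi=\int_{\cT_p^0}\xi\,d\mu,\qquad w_\xi(x)=\xi(h(x))\,\eta(\Nm h(x)).
$$

\begin{Lem}\label{pvector}\
\begin{enumerate}
\item If $p$ splits in $K$, then the annihilator of $v_\xi$ in $A$ is zero.
\item If $p$ does not split, then the annihilator of $v_\xi$ kills $w_\xi(x)-1$ for every $x\in\Q_p$. Moreover the conditions $v_\xi=0$, $\ w_\xi=1$, and $\xi\cdot(\eta\circ\Nm)=1$ on $K_p^\times$ are equivalent.
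\end{enumerate}
\end{Lem}

\begin{proof}
Identify $\cT_p$ with the orbit of $0$ in $\mathbb P^1(\Q_p)$, so that $h(x)$ corresponds to $x$. By (\ref{matrix}), the coset $h(x)\cT_{p,j}$ corresponds to the ball in (\ref{ball}). Hence
$$
\int_Y\xi\,d\mu=\iota(w_\xi\mathbf 1_Y)
$$
for every compact open $Y\subset\cT_p^0$ which does not contain $\infty$. If $p$ splits, then $\varpi$ is not invertible and $\infty\notin\cT_p$. So (a) follows from Lemma \ref{inj}.

If $p$ does not split, then $\cT_p^0=\cT_p=\mathbb P^1(\Q_p)$, and $\varpi$ corresponds to $\infty$. Fix $x\in\Q_p$ and take $j$ large. The complement $Y$ of $\varpi\cT_{p,j}$ is a ball containing $0$ and $x$. As $\varpi^{-1}u(x)\varpi$ is lower triangular unipotent, $u(x)$ fixes $\mu(\varpi\cT_{p,j})$. Therefore
$$
(u(x)-1)v_\xi=\iota\big((w_\xi(\,\cdot-x)-w_\xi)\mathbf 1_Y\big).
$$
The function on the right has the value $1-w_\xi(x)$ at $x$, which proves the first assertion. If $w_\xi=1$, then $v_\xi$ is fixed by $u(\Q_p)$ and vanishes by Lemma \ref{Ihara}(c). Finally, the elements $h(x)$ generate $K_p^\times$. Indeed $h(x)h(x')$ has the form $(1-xx'\Nm\varpi)h(x'')$ whenever the scalar is nonzero, and this yields all of $\Q_p^\times$.
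\end{proof}

Suppose that $p$ does not split and that $\xi(t)=\chi(\sigma_t)$. The substitution $t\mapsto\bar t$ inverts $\xi$ and preserves $\eta\circ\Nm$. So the equivalent conditions in (b) hold exactly when $\chi$ is exceptional. Restriction to $\Q_p^\times$ shows that they force $\eta^2=1$ in $A$.

\section{Distribution of CM points}\label{S:density}

\subsection{The density theorem}

Keep the notation of \S\ref{ss:reduction}. Let $P$ be a nonempty finite set of primes different from $q$, and let
$$
\mathbf a_i=\prod_{\ell\in P}d_\ell(\ell^{n_{\ell,i}}),\qquad n_{\ell,i}\to\infty\ \text{ for each }\ell\in P.
$$
Nothing is assumed about the relative sizes of the exponents. Call $\delta\in\cT$ \emph{$P$-rational} if its component in $\prod_{\ell\in P}\cT_\ell$ lies in the diagonal image of $\cT_\Q$.

\begin{Thm}\label{density}
Let $\delta_1,\dots,\delta_r\in\cT$, and suppose that $\delta_j^{-1}\delta_{j'}$ is not $P$-rational for $j\ne j'$. Let $\nu_i$ be the image of the Haar probability measure under
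$$
\cT_\Q\backslash\cT\to\cY^r,\qquad t\mapsto(t\delta_1\mathbf a_i,\dots,t\delta_r\mathbf a_i).
$$
Then the support of any weak limit point $\nu$ of $(\nu_i)$ is stable under $\SL_2(\Q_\ell)^r$ for every $\ell\in P$.
\end{Thm}

Write $\cN_\ell=u(\Q_\ell)$ and $\cN_P=\prod_{\ell\in P}\cN_\ell$. We use the following case of Ratner's theorem \cite{Rat}; see \cite[\S2.7]{CV} and \cite{Sha}.

\begin{Thm}[Ratner]\label{ratner}
Let $\Gamma_1,\dots,\Gamma_r$ be cocompact lattices in $\SL_2(\Q_\ell)$. Suppose that for $j\ne j'$ no $\cN_\ell$-conjugate of $\Gamma_{j'}$ is commensurable with $\Gamma_j$. Then the diagonal image of $\cN_\ell$ is dense in $\prod_j\Gamma_j\backslash\SL_2(\Q_\ell)$.
\end{Thm}

\subsection{Proof of Theorem \ref{density}}

We may assume that $\nu_i\to\nu$. The measure $\nu_i$ is invariant under the diagonal action of $\mathbf a_i^{-1}\cT\mathbf a_i$. By (\ref{limit}), $\nu$ is invariant under the diagonal action of $\cN_P$.

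Put $\mathsf j=\mathrm{Trd}^2/\Nrd$, a continuous class function $\bG\to\widehat\Q$. Since $B$ is definite, $\mathsf j(\alpha)\in\Q\cap[0,4]$ for $\alpha\in\bG(\Q)$, and $\mathsf j(\alpha)=4$ only for $\alpha=1$. In the next two lemmas $r=2$ and $(\delta_1,\delta_2)=(1,\delta)$, where $\delta$ is not $P$-rational.

\begin{Lem}\label{linear}
The set $\{(y,yz):y\in\cY,\ z\in\cN_P\times\bG^P\}$ has $\nu$-measure zero.
\end{Lem}

\begin{proof}
Let $Z_\ell(\rho,\epsilon)\subset\bG_\ell$ be the compact open set of elements represented by a matrix $(z_{jj'})$ with unit determinant and
$$
|z_{12}|\le\rho,\qquad|z_{21}|\le\epsilon,\qquad|z_{11}-z_{22}|\le\epsilon.
$$
As $\epsilon\to0$ these sets shrink to $\{u(x):|x|\le\rho\}$. Fix $\rho$ and a compact open set $Z^P\subset\bG^P$. For $M>1$ put
$$
Z=Z^P\times\prod_{\ell\in P}Z_\ell(\rho,\epsilon),\qquad Z'=Z^P\times\prod_{\ell\in P}Z_\ell(M\rho,M\epsilon).
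$$
It suffices to show that, for $\epsilon$ small in terms of $M$ and all large $i$, the open set $\{(y,yz):z\in Z\}$ has $\nu_i$-measure $O(M^{-1/2})$, with a constant depending only on $P$.

Let $W=\prod_{\ell\in P}\cT_{\ell,1}$, with volume one, and let $t_0$ lie in a fixed compact set which maps onto $\cT_\Q\backslash\cT$. For $\alpha\in\bG(\Q)$ and $w\in W$ put
$$
z_\alpha(w)=(t_0w\mathbf a_i)^{-1}\alpha\delta\,(t_0w\mathbf a_i),\qquad E_\alpha=z_\alpha^{-1}(Z),\qquad E'_\alpha=z_\alpha^{-1}(Z').
$$
The image of $t_0w$ lies in our open set exactly when $w\in\bigcup_\alpha E_\alpha$. We bound the volume of this union, uniformly in $t_0$, in three steps.

\emph{For small $\epsilon$ the sets $E'_\alpha$ are disjoint.} If $E'_\alpha$ meets $E'_{\alpha'}$, then $\alpha'\alpha^{-1}$ is conjugate to an element of $Z'Z'^{-1}$. Thus $\mathsf j(\alpha'\alpha^{-1})$ is a rational number in $[0,4]$ which lies in a compact subset of $\widehat\Q$ independent of $\epsilon\le1$. This leaves finitely many values. For small $\epsilon$ the value is also as close to $4$ as we wish at the primes of $P$. So it equals $4$, and $\alpha=\alpha'$.

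\emph{For large $i$, no $E'_\alpha$ equals $W$.} Suppose that $E'_{\alpha_i}=W$ for infinitely many $i$, with $t_0$ allowed to depend on $i$. Put $g_i=t_0^{-1}\alpha_i\delta t_0$. At $\ell\in P$ represent $g_i$ by a matrix with unit determinant. For all $x\in\ell\Z_\ell$, the upper right entry of $h(x)^{-1}g_ih(x)$ has absolute value at most $M\rho\,\ell^{-n_{\ell,i}}$. These entries are linear forms in $g_i$. Their common kernel consists of the matrices having every $\binom x1$ as an eigenvector, that is, of the scalars. Hence $g_i\to1$ in $\bG_P$. Away from $P$ we have $g_i\in Z^P$. So the $\alpha_i$ lie in a compact set, and along a subsequence they equal a fixed $\alpha$. Then $\alpha\delta$ is trivial at $P$. It follows that $\alpha$ centralizes $\cT_\Q$, so $\alpha\in\cT_\Q$ and $\delta$ is $P$-rational, a contradiction.

\emph{If $E'_\alpha\ne W$, then $\vol(E_\alpha)\ll M^{-1/2}\vol(E'_\alpha)$.} We may assume that $E_\alpha$ is nonempty. Both sets are then products over $\ell\in P$, and for some $\ell$ the factor of $E'_\alpha$ is a proper subset of $\cT_{\ell,1}$. Parametrize $\cT_{\ell,1}$ by $h(x)$ with $x\in\ell\Z_\ell$. This respects Haar measure, $\Nm h(x)$ is a unit, and the entries of $\Nm h(x)\cdot z_\alpha(h(x))$ at $\ell$ are polynomials of degree at most two. So the two factors at $\ell$ have the form $\{\|Q(x)\|\le1\}$ and $\{\|Q(x)\|\le M\}$, for a vector $Q$ of such polynomials and a weighted maximum norm.

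Let $D$ be a maximal ball in the second set. On the next larger ball, $\|Q\|$ takes a value exceeding $M$. If the first set occupies a proportion $\kappa>0$ of $D$, then it contains three points of $D$ at mutual distances $\gg\kappa\cdot\mathrm{radius}(D)$. Lagrange interpolation at these points gives $M\ll\kappa^{-2}$. Summing over $D$ proves the third step, and summing over $\alpha$ proves the lemma.
\end{proof}

\begin{Lem}\label{recur}
For each $\ell_0\in P$, the set $\Sigma=\{(y,yz):y\in\cY,\ z\in\cN_{\ell_0}\times\bG^{\ell_0}\}$ has $\nu$-measure zero.
\end{Lem}

\begin{proof}
A point of $\Sigma$ determines $z$, because a nontrivial element of $\bG(\Q)$ has $\mathsf j\ne4$. The resulting map $\Sigma\to\bG$ is continuous on each of countably many compact sets covering $\Sigma$, so it is Borel. It takes the diagonal action of $\cN_P$ to conjugation. The image $\nu'$ of $\nu|_\Sigma$ is therefore a finite measure on $\bG$ which is invariant under conjugation by $\cN_P$.

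Let $\ell\in P$. If $z_\ell\notin\cN_\ell$, then $u_\ell(x)^{-1}z\,u_\ell(x)$ leaves every compact set as $x\to\infty$. By invariance and dominated convergence, $\nu'$ gives measure zero to the set of such $z$ in any compact subset of $\bG$. Hence $\nu'$ is carried by $\cN_P\times\bG^P$, and it vanishes by Lemma \ref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Fix $\ell\in P$. Call $(y_1,\dots,y_r)$ \emph{generic} if $y_{j'}\notin y_j(\cN_\ell\times\bG^\ell)$ whenever $j\ne j'$. Lemma \ref{recur}, applied to each pair of coordinates, shows that generic points are dense in the support of $\nu$. The support is closed and stable under $\cN_\ell$. So it suffices to prove that the closure of the $\cN_\ell$-orbit of a generic point contains its $\SL_2(\Q_\ell)^r$-orbit. This may be checked in $(\cY/U)^r$ for every compact open subgroup $U\subset\bG^\ell$.

Represent $y_j$ by $g_j\in\bG$. The stabilizer $\Gamma_j$ of $y_jU$ in $\SL_2(\Q_\ell)$ is a cocompact lattice, and $g_{j,\ell}\Gamma_jg_{j,\ell}^{-1}\subset\Q_\ell^\times B^\times$. As its elements have determinant one, their squares lie in $B$. The squares of any subgroup of finite index span $B$ over $\Q$, by Zariski density. If $\Gamma_j$ is commensurable with $u\Gamma_{j'}u^{-1}$ for some $u\in\cN_\ell$, it follows that $g_{j,\ell}\,u\,g_{j',\ell}^{-1}$ normalizes $B$. By the Skolem--Noether theorem it is then the $\ell$-component of an element of $\bG(\Q)$. For $j\ne j'$ this contradicts genericity. So Theorem \ref{ratner} applies.
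\end{proof}

\section{Iwasawa theory}\label{S:Iwasawa}

\subsection{Relations among big Heegner points}\label{ss:relations}

Let $P$ be a nonempty finite set of primes. Let $c_0$ be prime to $P$, with $p\mid c_0$ if $p\notin P$. We consider conductors $c=c_0\prod_{\ell\in P}\ell^{n_\ell}$, and we write $c\to\infty$ if every $n_\ell$ tends to infinity. Put
$$
\cT'=\prod_{\ell\notin P}\cT_{\ell,\ord_\ell(c_0)},\qquad \cG=\varprojlim_c\Gal(H_c/K)=\cT/\cT_\Q\cT'.
$$
For large $n$ the group $\prod_{\ell\in P}\cT_{\ell,n}\cong\prod_{\ell\in P}\Z_\ell$ embeds as an open subgroup of $\cG$. So $\cG\cong\Delta\times\prod_{\ell\in P}\Z_\ell$, where $\Delta$ is the finite torsion subgroup.

Let $A$ be as in \S\ref{ss:reduction}, and suppose that it is an $\co_k$-algebra. Fix faithful characters $\psi_\ell:\ell^{-m_\ell}\Z_\ell/\Z_\ell\to\co_k^\times$ for $\ell\in P$, and a character $\xi:\Delta\to A^\times$. For $\ell\notin P$ we also write $\xi$ for the character $t\mapsto\xi(\sigma_t)$ of $\cT_\ell^0$. When $\ell\notin P\cup\{p\}$ we assume that it has values in $\co_k^\times$ and conductor exactly $\ell^{\ord_\ell(c_0)}$. For large $n_\ell$ define
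$$
\be(c)=\sum_{\delta\in\Delta}\xi(\delta)\,\delta\cdot\prod_{\ell\in P}\ \sum_{x\in\ell^{-m_\ell}\Z_\ell/\Z_\ell}\psi_\ell(x)\,\sigma_{h_\ell(\ell^{n_\ell}x)}\in A[\Gal(H_c/K)].
$$
For $\ell\ne p$ let $\be_\ell$ be given by (\ref{typeI}) if $\ell\in P$ and by (\ref{typeII}) if $\ell\notin P$. Almost all $\be_\ell$ equal $1$. Let $b\in\co_k$ be the product of the constants of Lemma \ref{away} for the others. It is nonzero and depends only on the $\be_\ell$.

\begin{Prop}\label{core}
Suppose that $\be(c)\FX_c=0$ in $H^1(H_c,\FT_A)$ for a sequence $c\to\infty$. If $p\in P$ or $p$ splits in $K$, then $b=0$ in $A$. Otherwise $b\,(w_\xi(x)-1)=0$ in $A$ for every $x\in\Q_p$.
\end{Prop}

\begin{proof}
An element of $\cT_\Q$ which is trivial at $P$ is trivial. So $\prod_{\ell\notin P}\cT_\ell^0/\cT'$ embeds as a subgroup $\Delta_0\subset\Delta$. A $P$-rational element of $\Delta$ is represented by some $\delta\in\cT$ which is trivial at $P$. A power of $\delta$ lies in $\cT_\Q\cT'$, hence in $\cT'$, and so the class of $\delta$ lies in $\Delta_0$. Thus representatives $\delta_1,\dots,\delta_r\in\cT$ of $\Delta/\Delta_0$ satisfy the hypothesis of Theorem \ref{density}.

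Choose an auxiliary prime $q\notin P$ which does not divide $c_0$. Put
$$
v_p=\begin{cases}\iota(\psi_p\cdot\mathbf 1_{p^{-m_p}\Z_p})&\text{if }p\in P,\\ v_\xi&\text{if }p\notin P,\end{cases}
\qquad\quad \Phi'=\prod_{\ell\ne p,q}\be_\ell\cdot v_p\in\cV .
$$
Evaluate $\sigma_t\be(c)\FX_c$ at $\Fr^2$ by means of (\ref{loc}). The sum in (\ref{loc}) is absorbed by the additivity of $\mu$. The sum over $\Delta_0$ produces the factors of $\Phi'$ outside $P$. By (\ref{limit}) and the local constancy of $\Phi$, the sums over $x$ produce the factors at $P$ once every $n_\ell$ is large. With $\mathbf a=\prod_{\ell\in P}d_\ell(\ell^{n_\ell})$ we obtain
$$
\sum_{j=1}^r\xi(\delta_j)\,\Phi'(t\delta_j\mathbf a)=0\qquad\text{for all }t\in\cT .
$$

Pass to a subsequence along which the measures of Theorem \ref{density} converge to some $\nu$ and the coset $\Nrd(\mathbf a)\mathcal C_K$ is constant. The locally constant function $\sum_j\xi(\delta_j)\Phi'(y_j)$ vanishes on the support of $\nu$. Theorem \ref{density} allows us to move $y_1$ by $\SL_2(\Q_\ell)$, for $\ell\in P$, while keeping the other coordinates fixed. So $\Phi'$ is constant on the fibre of $\Nrd$ through $y_1$, for every point of the support. The image of $\nu$ under $(y_j)\mapsto\Nrd(y_1)$ is Haar measure on a coset of $\mathcal C_K$. By Lemma \ref{Ihara}(b), $\Phi'=0$.

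Applying Lemma \ref{away} one prime at a time gives $b\,v_p=0$. The proposition follows from Lemmas \ref{inj} and \ref{pvector}.
\end{proof}

The next lemma produces such relations. The idea of shortening a character sum by Galois conjugation comes from \cite{Was}, and was used for CM points in \cite{Vat03}.

\begin{Lem}\label{short}
Let $\chi_i:\cG_S\to\overline k^\times$ be an infinite sequence of distinct characters of finite order, and let $n\ge1$. Let $c_i$ be the least common multiple of $p^n$ and the conductor of $\chi_i$. After passing to a subsequence and to a finite extension of $k$, there are $P$ and $c_0$ as above with $c_i\to\infty$, and the following hold.
\begin{enumerate}
\item The character $\xi=\chi_i|_\Delta$ has values in $k^\times$ and does not depend on $i$.
\item There are faithful characters $\psi_\ell$ with values in $k^\times$, independent of $i$, such that for any element $X$ of a $k[\Gal(H_{c_i}/K)]$-module,
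$$
\sum_{\sigma\in\Gal(H_{c_i}/K)}\sigma X\otimes\chi_i(\sigma)=0\quad\Longrightarrow\quad\be(c_i)X=0.
$$
\end{enumerate}
\end{Lem}

\begin{proof}
The conductors are unbounded. We may assume that each exponent of $c_i$ is constant or tends to infinity, and this defines $P$ and $c_0$. Enlarge $k$ to contain all roots of $x^{M_0}-1$, where $M_0=4|\Delta|\prod_{\ell\in P}\ell$. The roots of unity in $k$ of order dividing a power of $M_0$ form a finite group $\mu_M$. Put $m_\ell=\ord_\ell(M)$.

Let $\zeta$ generate the image of $\chi_i$, and let $e$ be its order modulo $\mu_M$. For a prime $\ell\mid e$, the element $\zeta^e$ is not an $\ell$-th power in $k$, since $\mu_\ell\subset k$ and $\zeta^{e/\ell}\notin k$. As $\mu_4\subset k$, the polynomial $x^e-\zeta^e$ is irreducible. So $1,\zeta,\dots,\zeta^{e-1}$ are linearly independent over $k$. The vanishing of the full sum therefore implies the vanishing of the sum over $\chi_i^{-1}(\mu_M)$.

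For large $i$ the groups $\cT_{\ell,n_\ell-m_\ell}$ lie in the factor $\prod\Z_\ell$ of $\cG$, and $\cT_{\ell,n_\ell}$ has index $\ell^{m_\ell}$ in them. The closed subgroups of $\Z_\ell$ are totally ordered, so the kernel of $\chi_i$ on this factor is $\prod\cT_{\ell,n_\ell}$. Hence, inside $\Gal(H_{c_i}/K)$,
$$
\chi_i^{-1}(\mu_M)=\Delta\times\prod_{\ell\in P}\cT_{\ell,n_\ell-m_\ell}/\cT_{\ell,n_\ell},
$$
and $\chi_i$ is faithful on each of the last factors. For large $i$ the map $x\mapsto h(\ell^{n_\ell}x)$ is an isomorphism of $\ell^{-m_\ell}\Z_\ell/\Z_\ell$ onto the factor at $\ell$. There are finitely many possibilities for the resulting characters $\xi$ and $\psi_\ell$, so we may pass to a subsequence on which they are constant.
\end{proof}

\subsection{The nonvanishing theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Let $k$ be a finite extension of $R/\fm$, to be enlarged when needed, and let $\gamma$ be a topological generator of $\Gamma$. Put $A_j=k[[\Gamma]]/(\gamma-1)^j$, with tautological character $\Psi$. Let $z_j(\chi)$ be the class $z(\chi\Psi)$ over $A_j\otimes_k\overline\F_p$, and define
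$$
\lambda(\chi)=\sup\{j\ge0:z_j(\chi)=0\}.
$$
By Shapiro's lemma, $\Heeg_n(\chi)$ is the module generated by $z_{p^n}(\chi)$. For $j\le p^n$, multiplication by $(\gamma-1)^{p^n-j}$ factors as the projection $A_{p^n}\to A_j$ followed by an injection $A_j\to A_{p^n}$. The injection stays injective on $H^1$ by Lemma \ref{H0}. So $(\gamma-1)^{p^n-j}$ kills $z_{p^n}(\chi)$ exactly when $j\le\lambda(\chi)$, which is the dimension formula.

\emph{Finiteness.} Suppose that $\lambda(\chi)=\infty$, and let $k$ contain the values of $\chi$. Take $P=\{p\}$, $m_p=0$, $A=k$ and $\xi=\chi|_\Delta$, and let $c_0$ be the prime-to-$p$ part of the conductor of $\chi$. The fixed field of $\Delta$ is $D_\infty$. So for large $c$ the class $\be(c)\FX_c$ is the restriction of an element of some $\Heeg_n(\chi)$, and it vanishes. This contradicts Proposition \ref{core}, because $b\in k^\times$.

\emph{The upper bound.} When $p$ does not split, let $r_p$ be the number of primes of $D_\infty$ above $p$. It is a power of $p$, and the decomposition group is generated by $\gamma^{r_p}$. So $\Psi$ is trivial on $G_{K_p}$ over $A_j$ exactly when $j\le r_p$. Take $j=1$ for the nonexceptional $\chi$, and $j=r_p+1$ for the exceptional ones. In both cases $\chi\Psi$ is not exceptional over $A_j\otimes_k\overline\F_p$.

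Suppose that $z_j(\chi_i)=0$ for infinitely many $\chi_i$ of one of the two kinds. Restriction to $H_{c_i}$ gives $\sum_\sigma\chi_i(\sigma)\Psi(\sigma)\sigma\FX_{c_i}=0$. Apply Lemma \ref{short}, with $p^n$ divisible by the conductor of $\Psi$, to the modules $H^1(H_{c_i},\FT_{A_j})$ with the Galois action twisted by $\Psi$. Here $p\notin P$, because the $\chi_i$ have order prime to $p$. Also $\Psi$ is trivial on $\cT_\ell^0$ for $\ell\ne p$. We obtain the hypothesis of Proposition \ref{core} with $A=A_j$ and $\xi=\chi_i\Psi|_\Delta$. As $b$ is a unit, $p$ does not split and $w_\xi=1$. Then $\chi_i\Psi$ is exceptional, a contradiction. So $\lambda(\chi)<j$ for all but finitely many $\chi$.

\emph{The lower bound.} One value of $s$ serves for all $A_j$, since $R$ acts on them through $R/\fm$. Put $L_0=K(\overline\FT,\mu_{Np^s})$. For all but finitely many $\chi$ there is a $\gamma_0\in G_{L_0}$ with $\chi(\gamma_0)^2\ne1$. Let $\chi$ be exceptional with this property, and let $k$ contain its values. Suppose that $j=\lambda(\chi)+1$ is at most $r_p$. Then $z_j(\chi)$ comes from a nonzero class $y\in H^1(K,\FT_k(\chi))$, through $k\cong(\gamma-1)^{j-1}A_j$.

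Over $A_j$ the character $\chi\Psi$ is exceptional. Let $\xi$ be the character which it induces on $\cT_p$, and let $c$ be as in (\ref{zchi}). For every auxiliary $q\nmid c$ and every place above it, Lemma \ref{pvector} gives $v_\xi=0$. The kernel of $\cT_p/\cT_{p,\ord_p(c)}\to\Gal(H_c/K)$ comes from the torsion of $\cT_\Q$, so its order divides $|\co^\times|$ and is prime to $p$. By (\ref{loc}), $z_j(\chi)(\Fr^2)$ is therefore a linear combination of values of $v_\xi$. Hence $y(\Fr^2)=0$.

Let $L=L_0H_c$ and let $\tau$ be a complex conjugation. For $g\in G_L$, Chebotarev's theorem lets $\Fr$ approximate $\tau g$, and so
$$
y(\tau g\tau)+y(g)=0 .
$$
Replacing $g$ by $\gamma_0g\gamma_0^{-1}$ multiplies the two terms by $\chi(\gamma_0)^{-1}$ and $\chi(\gamma_0)$. So $y$ vanishes on $G_L$. But $\gamma_0$ is central in $\Gal(L/K)$ and acts by a scalar different from $1$, so $H^1(L/K,\FT_k(\chi))=0$. This contradicts $y\ne0$. Hence $\lambda(\chi)\ge r_p$.
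\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that there are distinct characters $\chi_i$ as in the statement, and points $\phi_i\in\Omega$, such that $z(\chi_i)$ vanishes at $\phi_i$. We may assume that $\phi_i\to\phi\in\Omega$. By Lemma \ref{short}, after enlarging $k$ and passing to a subsequence, $\be(c_i)\FX_{c_i}$ vanishes in $H^1(H_{c_i},\FT^\dagger\otimes_{\phi_i}k)$. By Lemma \ref{H0} the cohomology group with coefficients in $\FT^\dagger\otimes_{\phi_i}\co_k$ is torsion free, so the class vanishes there too.

If $p\in P$ or $p$ splits, put $b'=b$. Otherwise $\chi_i$ is not exceptional at $\phi$, so there is an $x$ with $w_\xi(x)\ne1$, where $w_\xi$ is computed at $\phi$. In this case put $b'=b\,(w_\xi(x)-1)$. Choose $m$ such that $b'\ne0$ in $A=\co_k/p^m$, and make $A$ an $R$-algebra through $\phi$. For large $i$ we have $\phi_i\equiv\phi\pmod{p^m}$, so $\be(c_i)\FX_{c_i}=0$ in $H^1(H_{c_i},\FT_A)$. This contradicts Proposition \ref{core}.
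\end{proof}

\begin{Rem}\label{infinite}
Both theorems become false if all ring class characters are allowed. Let $f$ come from an elliptic curve $E$ without complex multiplication, and let $p$ split in $K$. By \cite{Mes}, $E$ has infinitely many quadratic twists of rank at least two. The corresponding quadratic characters restrict to ring class characters $\chi$ of $K$. By Kolyvagin's theorem in the form \cite{NekCM}, a nontorsion $\chi$-component of a CM point forces the $\chi$-part of the Mordell--Weil group to have rank one. So $z(\chi)$ vanishes at $f$ for all these $\chi$, and hence also modulo $\fm$.
\end{Rem}

\subsection{Selmer groups}

Let $k$ be a finite extension of $\F_p$ or $\Q_p$, with a continuous map $R\to\co_k$, and let $\chi:\cG_S\to k^\times$ have finite order. Put $V=\FT_k$, $W=V(\chi)$ and $W^*=V(\chi^{-1})$, and let $c$ be as in (\ref{zchi}). The alternating pairing $\langle\ ,\ \rangle$ on $V$ identifies $W^*$ with the Tate dual of $W$. The following is Kolyvagin's first descent, in the manner of Bertolini--Darmon \cite{BD} and Nekov\'a\v r \cite{NekKS}. We give the proof because we need it at all primes $p$ and in both characteristics.

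\begin{Prop}\label{koly}
Assume the following.
\begin{enumerate}
\item $V$ is an absolutely irreducible $G_K$-module, $\chi^4\ne1$, and some element of $G_K$ acts on $W$ by a scalar different from $1$.
\item $H^i(K_v,W)=0$ for all $i$ and all $v\mid Nc$ with $v\nmid p$.
\item $H^0(K_v,F^-W)=H^0(K_v,F^-W^*)=0$ for $v\mid p$.
\item The class $\kappa=z(\chi^{-1})$ is nonzero in $H^1(K,W^*)$.
\end{enumerate}
Then $\tilde H^1_f(K,W)$ is one-dimensional.
\end{Prop}

\begin{proof}
By (b), (c) and \cite[Lemma 9.6.3]{NekSC}, $\tilde H^1_f(K,W)$ is the group of classes in $H^1(K,W)$ which are unramified outside $Nc$ and have trivial image in $H^1(K_v,F^-W)$ for $v\mid p$. Let $\tau$ be a complex conjugation. By Proposition \ref{ES}(b), this group contains the nonzero class $\kappa^\tau:g\mapsto\tau\kappa(\tau g\tau)$. Let $y$ be any element of it. After scaling, $y$ comes from a class with coefficients in $\FT_{\co_k}(\chi)$ which satisfies the same conditions and is trivial at the places in (b).

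Let $L=H_c\cdot K(V)$. We claim that
\begin{equation}\label{recip}
\big\langle y((\tau g)^2),\ \kappa^\tau((\tau g)^2)\big\rangle=0\qquad\text{for all }g\in G_L.
\end{equation}
Let $A=\co_k/p^m$. Choose a prime $q\nmid Nc$ with a Frobenius $\Fr$ which agrees with $\tau g$ on a finite Galois extension of $\Q$ containing $H_c$ and trivializing $\FT_A$ and the reductions of $y$ and $\kappa$. Then $q$ is inert in $K$, and $a_q=q+1=0$ in $A$. The group $C=\Gal(H_{cq}/H_c)$ is cyclic of order $q+1$. Let $\sigma$ be a generator of tame inertia at $q$; it generates $C$.

By Shapiro's lemma, the class $\FX'$ of Proposition \ref{ES}(c) is given by a cocycle $\tilde x$ on $G_{H_c}$ with values in $\FT^\dagger\otimes R[C]$. We may arrange that its augmentation is $a_qx$, where $x$ is a cocycle for $\FX_c$. Under $R[C]\to A[\epsilon]/(\epsilon^2)$, $\sigma\mapsto1+\epsilon$, it becomes $\epsilon\mathfrak d$ for a cocycle $\mathfrak d$ with values in $\FT_A$. Since $H_{cq}/H_c$ is unramified away from $q$, Proposition \ref{ES}(b) shows that $\mathfrak d$ is unramified outside $Npq$, and that its image in the cohomology of $F^-\FT_A$ is unramified at each place above $p$.

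At our place above $q$, Proposition \ref{ES}(c) says that $\tilde x=x'\otimes\sum_{\rho\in C}\rho+\partial\tilde t$ for some $\tilde t$, where $x'$ is the unramified cocycle with $x'(\Fr^2)=\Fr\,x(\Fr^2)$. Let $t\in\FT^\dagger$ be the augmentation of $\tilde t$. Evaluation at $\sigma$ gives $\mathfrak d(\sigma)=\pm t$, with a sign depending only on the convention in Shapiro's lemma. Evaluating the augmentation at $\Fr^2$, and using $a_q=\Fr+q\Fr^{-1}$ on $\FT^\dagger$, gives
$$
(\Fr^2-1)t=\big(a_q-(q+1)\Fr\big)x(\Fr^2)=-q\Fr^{-1}(\Fr^2-1)\,x(\Fr^2).
$$
The operator $\Fr^2-1$ is injective on $\FT^\dagger$, by the Weil bounds for $f$ and because $R$ is a domain. Hence $\mathfrak d(\sigma)=\pm\tau x(\Fr^2)$ in $\FT_A$. As $H_{cq}/K$ is abelian, the same computation applies to all $G_K$-conjugates of $\mathfrak d$ and $x$. So the class
$$
\kappa_q=U_p^{-\ord_p(c)}\Cor_{H_c/K}\,\mathfrak d\in H^1(K,\FT_A(\chi^{-1}))
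$$
satisfies $\kappa_q(\sigma)=\pm\tau\kappa(\Fr^2)$.

The local Tate pairings of $y$ and $\kappa_q$ sum to zero, and they vanish at all $v\nmid pq$. At $v\mid p$ the pairing depends only on the image of $\kappa_q$ in the unramified cohomology of $F^-\FT_A(\chi^{-1})$. This group has the same order as $H^0(K_v,F^-\FT_A(\chi^{-1}))$. By (c) it is killed by a nonzero element of $\co_k$ which is independent of $m$ and $q$. At $q$ the pairing is a unit multiple of $\langle y(\Fr^2),\tau\kappa(\Fr^2)\rangle$. Since $\kappa$ is a homomorphism on $G_L$, we have $\tau\kappa((\tau g)^2)=\kappa^\tau((\tau g)^2)$. This proves (\ref{recip}) when $k$ is finite, and letting $m\to\infty$ proves it in characteristic zero.

Suppose that $y$ and $\kappa^\tau$ are linearly independent. The element in (a) is central in $\Gal(L/K)$, so $H^1(L/K,W)=0$ and the two classes stay independent on $G_L$. The homomorphism
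$$
G_L\to V^4,\qquad g\mapsto\big(y(g),\kappa^\tau(g),y(\tau g\tau),\kappa^\tau(\tau g\tau)\big)
$$
is $G_K$-equivariant for an action which makes the target isomorphic to $W^2\oplus(W^*)^2$. The modules $W$ and $W^*$ are absolutely irreducible, and they have different determinants. By Schur's lemma the image spans $V^4$ over $k$. The pairs in (\ref{recip}) therefore form an additive subgroup which spans $V^2$, and on which the quadratic form $(v,v')\mapsto\langle v,v'\rangle$ vanishes. By polarization the form is zero, which is absurd.
\end{proof}

\begin{Lem}\label{generic}
Let $V=V_\fp^\dagger$ for an arithmetic prime $\fp$, or let $V=\FT^\dagger/\fm\FT^\dagger$ and suppose that $\overline\FT$ is an irreducible $G_K$-module. Then conditions (a), (b) and (c) of Proposition \ref{koly} hold for all but finitely many nonexceptional $\chi$.
\end{Lem}

\begin{proof}
If $V$ is not absolutely irreducible over $K$, then it is isomorphic to its twist by the quadratic character of $K$. Since $V$ is unramified outside $Np$ and the primes dividing $N$ split, this forces $K=\Q(\sqrt{-p})$. This also justifies the remark in Theorem \ref{C}(b). A form of weight at least two with complex multiplication by $\Q(\sqrt{-p})$ is not ordinary, so $V_\fp^\dagger$ is always absolutely irreducible over $K$. Only finitely many $\chi$ have $\chi^4=1$.

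In the residual case almost every $\chi$ is nontrivial on $G_{K(V)}$, which gives the scalar in (a). In characteristic zero the Lie algebra of the image of $G_\Q$ is reductive. The determinant has infinite order, so the Lie algebra has a central element of nonzero trace. Either this element is scalar, or some element of $G_\Q$ exchanges its two eigenlines, and then its sum with that conjugate is a nonzero scalar. So the image of $G_K$ contains a scalar of infinite order. This proves (a).

The decomposition group in $\cG_S$ of a split prime $v$ is open. Indeed, a generator of a power of $v$ has infinite order in $\cT_\ell$ for every $\ell$, which deals with the primes of $S$ not below $v$, and inertia deals with the prime below $v$. Hence, for almost all $\chi$, neither $W$ nor $W^*$ has a trivial constituent as a $G_{K_v}$-module. By local duality and the Euler characteristic formula, this gives (b) for $v\mid N$. It also gives (c) when $p$ splits. At the remaining places in (b), inertia acts on $W$ and $W^*$ through nontrivial scalar characters, with the same conclusion. When $p$ does not split, (c) says that $\chi$ is not exceptional.
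\end{proof}

\subsection{Growth of ranks and the main conjecture}

\begin{proof}[Proof of Theorem \ref{C}]
Recall that $\chi$ is exceptional if and only if $\chi^{-1}$ is. The first claim of (a) follows from Theorem \ref{B}, with $\Omega$ a single point, together with Proposition \ref{koly} and Lemma \ref{generic}. An exceptional character can exist only if $p$ does not split and $\eta^2=1$ in $F_\fp$. By the proof of \cite[Lemma 2.4.4]{How}, the latter forces $\fp$ to be exceptional. The growth formula now follows by decomposing $\tilde H^1_f(L,V_\fp^\dagger)\otimes\overline\Q_p$ under the characters of $\Gal(L/K)$.

For (b), Theorem \ref{A} and Lemma \ref{generic} show that Proposition \ref{koly} applies residually to both $\chi$ and $\chi^{-1}$, for all but finitely many nonexceptional $\chi$. Fix such a $\chi$. Let $\Lambda=R_\chi[[\Gamma]]$, a complete local ring with residue field $k$, and put $\mathbf M=\FT_\Lambda(\chi\Psi)$. By Shapiro's lemma, the groups $\tilde H^i_{f,\Iw}(D_\infty,\FT^\dagger(\chi))$ are the cohomology of the Selmer complex of $\mathbf M$ over $K$.

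At the places $v\mid Nc$ prime to $p$, the local cohomology of $\mathbf M$ vanishes, by condition (b) of Proposition \ref{koly} and Nakayama's lemma. So the Selmer complex is the mapping fibre
$$
C^\bullet=\mathrm{Cone}\Big(\mathbf R\Gamma(G_{K,Nc},\mathbf M)\to\bigoplus_{v\mid p}\mathbf R\Gamma(K_v,F^-\mathbf M)\Big)[-1],
$$
where $G_{K,Nc}$ is the Galois group of the maximal extension unramified outside $Nc$. Since $\mathbf M$ and $F^-\mathbf M$ are free, this is a perfect complex whose formation commutes with change of coefficients \cite[\S4.2]{NekSC}.

The cohomology of $C^\bullet\otimes^{\mathbf L}k$ is $\tilde H^i_f(K,W)$, which is dual to $\tilde H^{3-i}_f(K,W^*)$. By Lemma \ref{H0} and Proposition \ref{koly}, it is one-dimensional for $i=1,2$ and zero otherwise. Hence $C^\bullet$ is represented by a complex $\Lambda\to\Lambda$ in degrees $1$ and $2$.

By Proposition \ref{ES}(a) and (b), the big Heegner class $\varprojlim z(\chi\Psi)$, where the limit is over the finite layers of $D_\infty$, defines an element of $H^1(C^\bullet)$. By Theorem \ref{A} its image in $H^1(K,W)$ is nonzero. It is therefore a unit of the copy of $\Lambda$ in degree $1$. Since it is a cycle, the differential is zero. So $H^1(C^\bullet)$ and $H^2(C^\bullet)$ are free of rank one, and the Heegner class generates the first. The last assertion follows by change of coefficients along $\Lambda\to R_\chi$.
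\end{proof}

\end{document}
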